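\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\eo}{\mathfrak{o}}
\newcommand{\Ah}{\mathcal{A}}
\newcommand{\hAh}{\hat{\Ah}}
\newcommand{\hA}{\hat{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof}\ }{\hspace*{\fill}$\Box$\par\medskip}
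\newenvironment{rem}{\par\noindent{\bf Remark}\ }{\par\medskip}

\begin{document}
\title{A congruence for the $p$-adic characters\\ of line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{DW}, Deninger and Werner study a homomorphism
\[
\alpha : \hA(\C_p) \longrightarrow \Hom_c(TA,\C_p^*)
\]
which turns line bundles into continuous characters of the Tate module. Here $A$ is an abelian variety with good reduction over a finite extension $K$ of $\Q_p$, and $\hA$ is its dual. Their main result says that $\alpha$ is analytic and bijective on torsion, that its derivative is the Hodge--Tate map
\[
\theta^* : H^1(A,\Oh)\otimes_K\C_p \longrightarrow H^1_{\et}(A_{\oQ_p},\Q_p)\otimes\C_p \; ,
\]
and that it is a topological isomorphism onto the closure of the group of characters with open stabilizer in $\Gal(\oQ_p/K)$. In its final form the result concerns $\Pic^\tau$ of any smooth proper variety whose $H^1$ has good reduction (\cite{DW}, Theorems 15, 19 and 20).

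The purpose of this note is to give a short proof of all these assertions. Apart from standard facts on abelian schemes, formal groups and Picard varieties, it uses only the Ax--Sen--Tate theorem on the Galois invariants of $\C_p$. In particular, the Hodge--Tate decomposition is not assumed.

The proof rests on one congruence. If $b\in\hA(\C_p)$ has formal coordinates $p^nv$ with $v$ integral, then
\begin{equation}\label{eq:intro}
\alpha(b)\equiv 1+p^n\theta^*(v) \pmod{p^{2n}} \; .
\end{equation}
The reason is that modulo $p^{2n}$ the map $x\mapsto 1+p^nx$ is a homomorphism from $\G_a$ to $\G_m$, so that the line bundle $b$ becomes a pushout of the universal vectorial extension. Applying (\ref{eq:intro}) to the points $p^kb$ gives the exact formula $\log\alpha(b)=\theta^*(\log b)$. This shows at the same time that $\alpha$ is analytic and that its derivative is $\theta^*$.

In section 2 we define the monodromy of a torsor under an arbitrary commutative affine group. For $\G_m$ it gives $\alpha$. In section 3 we see that for $\G_a$ it gives $\theta^*$, which also proves the theorem of \cite{DW} on extensions of $\Oh$ by $\Oh$. Section 4 contains the congruence and the determination of the kernel and image of $\alpha$. The last section passes to general varieties.

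Let us compare this with earlier work. On the $p$-divisible group of $\hA$ the map $\alpha$ goes back to Tate \cite{Ta}, \S\,4. In \cite{DW}, analyticity is proved by uniform approximation with polynomials. The derivative is then found either from theorems of Tate, Coleman and Fontaine, or by differentiating the approximations and using an argument of Crew \cite{Cr}. Extensions require a separate computation, and the Hodge--Tate decomposition is quoted to find the kernel and the image. Song's rigid analytic version \cite{So} takes the results of \cite{DW} as input. Heuer \cite{He} treats all smooth proper rigid spaces and obtains an exact sequence of rigid groups, which contains the description of the image by logarithms in Theorem \ref{t:image} below. His theorem is more general than the one proved here, but it depends on diamonds and on Scholze's $p$-adic Hodge theory.

Several ingredients of our proof are borrowed. Monodromy is the construction of \cite{DW}, section 2, carried over from vector bundles to torsors. The factorization of $p^n$ in Proposition \ref{t:additive} underlies \cite{MM}, Chapter I, and Crew's argument, which is the closest antecedent of our comparison of $\alpha$ with $\theta^*$. Propositions \ref{t:inj} and \ref{t:inv} follow Tate's arguments in \cite{Ta}, \S\,4, and the gluing in section 5 is that of \cite{DW}. The simplification consists in proving (\ref{eq:intro}) by naturality of monodromy and using it in place of the approximation arguments and the comparison theorems.

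\section{Torsors and their monodromy}

Let $K\subset\oQ_p$ be a finite extension of $\Q_p$ with ring of integers $\eo_K$, and put $G_K=\Gal(\oQ_p/K)$. We write $\eo$ for the valuation ring of $\C_p$ and $\eo_n=\eo/p^n\eo$. The ring $\eo_n$ is the union of the finite rings $\eo_L/p^n\eo_L$ with $L/K$ finite. Hence $H(\eo_n)$ is a torsion group for every group scheme $H$ of finite type over $\eo_K$.

Let $\Ah$ be an abelian scheme of relative dimension $g$ over $\eo_K$ with dual $\hAh$, and let $A$ and $\hA$ be the generic fibres. Put $T=TA=\varprojlim A_N(\oQ_p)\simeq\hat{\Z}^{2g}$, where the index $N$ denotes the kernel of multiplication by $N$. The letter $R$ stands for a local $\eo$-algebra. By properness $\hA(\C_p)=\hAh(\eo)$, and the components $\gamma_N$ of an element $\gamma\in T$ give points of $\Ah(\eo)$, hence of $\Ah(R)$.

Torsors are taken in the flat topology, and a line bundle is identified with its $\G_m$-torsor of bases. The line bundle on $\Ah_R$ given by $b\in\hAh(R)$ is called $L_b$. We use four standard facts.

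\begin{itemize}
\item[(A1)] $\Gamma(\Ah_R,\Oh)=R$.

\item[(A2)] Regard $N:\Ah_R\to\Ah_R$ as a torsor under $\Ah_{N,R}$. Pushout of this torsor defines an isomorphism $\Hom(\Ah_{N,R},\G_{m,R})\simeq\hAh_N(R)$. This is Cartier duality, see \cite{Od}, \S\,1.

\item[(A3)] The $\eo$-module $\Lambda=H^1(\Ah_{\eo},\Oh)$ is free of rank $g$. For $v\in\Lambda$ let $P_v$ be the $\G_a$-torsor with class $v$. Extend scalars to the dual numbers $\eo[\varepsilon]$ and push out $P_v$ along $\G_a\to\G_m$, $x\mapsto1+\varepsilon x$. This defines an isomorphism of $\Lambda$ with $\Lie\hAh_{\eo}=\Ker(\hAh(\eo[\varepsilon])\to\hAh(\eo))$. See \cite{BLR}, 8.4, Theorem 1.

\item[(A4)] Let $\omega$ be the vector group with $\omega(\eo)=\Hom_{\eo}(\Lambda,\eo)$. There is an extension of commutative group schemes $0\to\omega\to E\to\Ah_{\eo}\to0$, the universal vectorial extension, whose pushout along any $v:\omega\to\G_a$ is the torsor $P_v$. See \cite{MM}, Chapter I, \S\,1.
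\end{itemize}

\begin{defn}\label{t:def}
Let $G$ be a commutative affine group scheme over $R$ and $P$ a $G$-torsor on $\Ah_R$. An $N$-section of $P$ is a morphism $s:\Ah_R\to P$ lifting $N:\Ah_R\to\Ah_R$, in other words a trivialization of $N^*P$. If $P$ has an $N$-section $s$ for some $N\ge1$, its monodromy is the map
\[
m_P:T\longrightarrow G(R)\;,\qquad m_P(\gamma)=s(\gamma_N)-s(0)\;.
\]
\end{defn}

The difference makes sense because both points lie over the zero section.

\begin{lemma}\label{t:nat}
The map $m_P$ is a homomorphism, trivial on $NT$ and independent of $s$ and $N$. It is additive in $P$ and compatible with base change in $R$. For a homomorphism $h:G\to G'$, the pushout $h_*P$ has an $N$-section as well, and $m_{h_*P}=h\circ m_P$.
\end{lemma}

\begin{proof}
Since $G$ is affine, every $R$-morphism $\Ah_R\to G$ is constant by (A1). Thus any two $N$-sections differ by a constant, so that the choice of $s$ is irrelevant. The translate of $s$ by $\gamma_N$ is again an $N$-section, whence
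\begin{equation}\label{eq:transl}
s(x+\gamma_N)=s(x)+m_P(\gamma)
\end{equation}
for all points $x$. It follows that $m_P$ is a homomorphism. Replacing $s$ by the $MN$-section $s\circ M$ does not change $m_P$, because $M\gamma_{MN}=\gamma_N$. Finally, $N$-sections induce $N$-sections of sums, base changes and pushouts of torsors, and these give the remaining assertions.
\end{proof}

For example, the identity is an $N$-section of the torsor $N:\Ah_R\to\Ah_R$, and the monodromy is $\gamma\mapsto\gamma_N$.

Now let $b\in\hAh(\eo)$. Its reduction $b_n\in\hAh(\eo_n)$ is killed by some $N$, so by (A2) it corresponds to a homomorphism $\varphi:\Ah_{N,\eo_n}\to\G_{m,\eo_n}$. By the lemma, $L_{b_n}$ has an $N$-section and
\begin{equation}\label{eq:cartier}
m_{L_{b_n}}(\gamma)=\varphi(\gamma_N)\in\eo_n^*\;.
\end{equation}
These characters are compatible as $n$ varies, and we put
\[
\alpha(b)=\varprojlim_n m_{L_{b_n}}\in\Hom_c(T,\eo^*)=\Hom_c(T,\C_p^*)\;.
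\]

This is the map of \cite{DW}. Indeed, let $F$ be a vector bundle on $\Ah_{\eo}$ such that for each $n$ some pullback $N^*F$ is trivial modulo $p^n$. Evaluation at zero identifies $\Gamma(\Ah_{\eo_n},N^*F)$ with the reduction of the fibre $F_0$. The representation $\rho_F$ of $T$ on $F_0$ is defined in \cite{DW} by letting $\gamma$ act on these sections through translation by $\gamma_N$. Thus (\ref{eq:transl}) says that $\rho_{L_b}=\alpha(b)$.

The group $G_K$ acts on $\C_p$-valued functions on $T$ by $(\sigma\chi)(\gamma)=\sigma(\chi(\sigma^{-1}\gamma))$. Let $\mu\subset\C_p^*$ be the group of roots of unity. The Kummer map $i_A:\Hom_c(T,\mu)\to\hA(\C_p)_{\tors}$ sends a character of $T/NT$ to the corresponding pushout of the covering $N:A_{\C_p}\to A_{\C_p}$. It is bijective by (A2) for $R=\C_p$.

\begin{prop}\label{t:tors}
The map $\alpha$ is a $G_K$-equivariant homomorphism. On $\hA(\C_p)_{\tors}$ it coincides with $i_A^{-1}$.
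\end{prop}

\begin{proof}
It is a homomorphism by Lemma \ref{t:nat}. Conjugation by $\sigma\in G_K$ takes an $N$-section $s$ of $L_{b_n}$ to an $N$-section $s'$ of $L_{\sigma b_n}$, and $s'(\sigma\gamma_N)/s'(0)=\sigma(s(\gamma_N)/s(0))$. This proves equivariance. If $Nb=0$, then (A2) for $R=\eo$ provides a homomorphism $\varphi$ over $\eo$ which serves in (\ref{eq:cartier}) for all $n$. Hence $\alpha(b)(\gamma)=\varphi(\gamma_N)$, so that $i_A(\alpha(b))=b$.
\end{proof}

\section{Additive torsors and the Hodge--Tate map}

We put
\[
V=\Lambda\otimes_{\eo}\C_p=H^1(A,\Oh)\otimes_K\C_p\;,\quad
W=\Hom_c(T,\C_p)=H^1_{\et}(A_{\oQ_p},\Q_p)\otimes\C_p\;.
\]
As in \cite{DW}, we work with the Hodge--Tate map in the form given to it by Coleman \cite{Co} and Faltings \cite{Fa}. For $\gamma\in T$ choose a lift $e_n\in E(\eo)$ of $\gamma_{p^n}$. It exists because $\omega$-torsors over an affine scheme are trivial. Then $p^ne_n$ lies in $\omega(\eo)$, and its class modulo $p^n\omega(\eo)$ does not depend on the lift. Since $pe_{n+1}$ is also a lift of $\gamma_{p^n}$, these classes define a continuous homomorphism
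\[
\theta:T\longrightarrow\omega(\eo)\;,\qquad\theta(\gamma)\equiv p^ne_n \pmod{p^n\omega(\eo)}\;.
\]
The Hodge--Tate map is the $\C_p$-linear map $\theta^*:V\to W$ with $\theta^*(v)=v\circ\theta$ for $v\in\Lambda$. It maps $\Lambda$ into $\Hom_c(T,\eo)$. Its agreement with Tate's original map will be a consequence of Theorem \ref{t:log}.

\begin{prop}\label{t:additive}
For $v\in\Lambda$ and $n\ge1$, the reduction of $P_v$ modulo $p^n$ has a $p^n$-section. Its monodromy is $\theta^*(v)$ modulo $p^n$.
\end{prop}

\begin{proof}
Over $\eo_n$ the vector group $\omega$ is killed by $p^n$. Hence multiplication by $p^n$ on $E_{\eo_n}$ factors through a homomorphism $s:\Ah_{\eo_n}\to E_{\eo_n}$. This is a $p^n$-section of the $\omega$-torsor $E_{\eo_n}$. We have $s(0)=0$, and $s(\gamma_{p^n})$ is the reduction of $p^ne_n$. So the monodromy of $E_{\eo_n}$ is $\theta$ modulo $p^n$. Now push out along $v$ and apply Lemma \ref{t:nat}.
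\end{proof}

The next statement is Theorem 7 of \cite{DW}.

\begin{cor}\label{t:ext}
The map $V=\Ext^1_{A_{\C_p}}(\Oh,\Oh)\to\Ext^1_T(\C_p,\C_p)=W$ induced by $F\mapsto\rho_F$ is $\theta^*$.
\end{cor}

\begin{proof}
Let $0\to\Oh\xrightarrow{i}F\to\Oh\to0$ be an extension on $\Ah_{\eo}$ with class $v$, so that $P_v$ is the torsor of lifts of $1$ to $F$. Modulo $p^n$, a $p^n$-section $s$ of $P_v$ together with $i(1)$ is a basis of $(p^n)^*F$. Translation by $\gamma_{p^n}$ fixes $i(1)$. By (\ref{eq:transl}) and the proposition it sends $s$ to $s+\theta^*(v)(\gamma)\,i(1)$. Hence $\rho_F$ has class $\theta^*(v)$. Every extension over $\C_p$ arises from one over $\eo$ by rescaling $i$ with a power of $p$, and this multiplies both classes by the same factor.
\end{proof}

\section{Characters of line bundles on abelian varieties}

We first recall the logarithm of a smooth commutative group scheme $H$ of finite type over $\eo_K$. The subgroups $U_n=\Ker(H(\eo)\to H(\eo_n))$, $n\ge1$, form a basis of neighbourhoods of zero, and each $H(\eo)/U_n$ is torsion. Formal coordinates along the zero section give an analytic chart $t:U_1\to p\Lie H_{\eo}$ whose derivative at zero is the identity and which maps $U_n$ onto $p^n\Lie H_{\eo}$. The formal group law has integral coefficients, so $pU_n\subset U_{n+1}$.

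The formal logarithm is obtained by integrating the invariant differentials. It therefore has the shape $t+\sum_{k\ge2}\ell_k(t)/k$, where $\ell_k$ is homogeneous of degree $k$ with coefficients in $\eo_K$. It converges on $U_1$, and since $kn-v_p(k)\ge2n-1$ for $k\ge2$, we have
\begin{equation}\label{eq:logt}
\log b\equiv t(b)\pmod{p^{2n-1}\Lie H_{\eo}}\qquad\text{for }b\in U_n\;.
\end{equation}
The rule $\log b=\frac1N\log(Nb)$ extends it to a $G_K$-equivariant homomorphism $H(\eo)\to\Lie H_{\C_p}$, which is a local analytic isomorphism. Every point has a multiple in a subgroup on which $\log$ is injective, so the kernel is $H(\eo)_{\tors}$. The image is open, so $\log$ is surjective if $H(\eo)$ is divisible.

This applies to $\hA(\C_p)=\hAh(\eo)$, and also to the character group. Namely, as $\eo_n^*$ is torsion, evaluation on a $\hat{\Z}$-basis of $T$ identifies $\Hom_c(T,\eo_n^*)$ with $(\eo_n^*)^{2g}$. In the limit it identifies $\Hom_c(T,\C_p^*)$, with the topology of uniform convergence, with $\G_m^{2g}(\eo)$. This defines its Lie group structure. The Lie algebra is $W$, and the logarithm is $\log_*:\chi\mapsto\log\circ\chi$.

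From now on $U_n$ and $t$ refer to $H=\hAh$. By (A3) we have $t(U_n)=p^n\Lambda$.

\begin{prop}\label{t:cong}
If $b\in U_n$ and $t(b)=p^nv$, then
\[
\alpha(b)(\gamma)\equiv1+p^n\theta^*(v)(\gamma)\pmod{p^{2n}}\qquad\text{for all }\gamma\in T\;.
\]
\end{prop}

\begin{proof}
The tangent vector $v$ is the point of $\hAh(\eo[\varepsilon])$ with coordinates $\varepsilon v$. The homomorphism of $\eo$-algebras
\[
\eo[\varepsilon]\longrightarrow\eo_{2n}\;,\qquad\varepsilon\longmapsto p^n
\]
takes it to the point with coordinates $p^nv$, which is $b_{2n}$. By (A3), the line bundle $L_{b_{2n}}$ is therefore the pushout of $P_v$ modulo $p^{2n}$ along $x\mapsto1+p^nx$. Its monodromy is $1+p^n\theta^*(v)$ by Lemma \ref{t:nat} and Proposition \ref{t:additive}.
\end{proof}

\begin{theorem}\label{t:log}
We have $\log_*\circ\,\alpha=\theta^*\circ\log$. The homomorphism $\alpha$ is analytic, and its derivative $\Lie\alpha$ is $\theta^*$.
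\end{theorem}

\begin{proof}
Consider the homomorphism $\delta=\log_*\circ\,\alpha-\theta^*\circ\log$ from $\hA(\C_p)$ to $W$. For $b\in U_n$, Proposition \ref{t:cong} shows that $\alpha(b)\equiv1$ modulo $p^n$. In particular $\alpha$ is continuous. Combining the proposition with (\ref{eq:logt}) for $\G_m$ and for $\hAh$, we obtain congruences of $\eo$-valued functions on $T$:
\[
\log_*\alpha(b)\equiv\alpha(b)-1\equiv\theta^*(t(b))\equiv\theta^*(\log b)\pmod{p^{2n-1}}\;.
\]
Thus $\delta\equiv0$ modulo $p^{2n-1}$ on $U_n$. If $b\in U_1$, then $p^kb\in U_{k+1}$, so that
\[
p^k\delta(b)=\delta(p^kb)\equiv0\pmod{p^{2k+1}}\qquad\text{for all }k\ge0\;.
\]
This forces $\delta(b)=0$. As $\hA(\C_p)/U_1$ is torsion, $\delta$ vanishes identically. The other assertions follow because $\alpha$ is continuous and both logarithms are local analytic isomorphisms with derivative the identity.
\end{proof}

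\begin{rem}
By (\ref{eq:cartier}), the restriction of $\alpha$ to the $\eo$-points of the $p$-divisible group of $\hAh$ is the map which Tate defines by Cartier duality in \cite{Ta}, \S\,4. Its derivative is, by construction, the map $V\to W$ in his decomposition of $W$. So the theorem includes the fact that Tate's map equals $\theta^*$.
\end{rem}

We now have a commutative diagram with exact rows
\[
\begin{CD}
0 @>>> \hA(\C_p)_{\tors} @>>> \hA(\C_p) @>{\log}>> V @>>> 0\\
@. @V{i_A^{-1}}V{\wr}V @V{\alpha}VV @VV{\theta^*}V @.\\
0 @>>> \Hom_c(T,\mu) @>>> \Hom_c(T,\C_p^*) @>{\log_*}>> W @>>> 0\;.
\end{CD}
\]
It shows that $\theta^*$ is $G_K$-equivariant, and the snake lemma gives
\begin{equation}\label{eq:snake}
\log:\Ker\alpha\stackrel{\sim}{\longrightarrow}\Ker\theta^*\qquad\text{and}\qquad\alpha(\hA(\C_p))=\log_*^{-1}(\theta^*V)\;.
\end{equation}

To evaluate these two groups we use the Ax--Sen--Tate theorem \cite{Ax}: for every field $\Q_p\subset L\subset\oQ_p$, the elements of $\C_p$ fixed by $G_L=\Gal(\oQ_p/L)$ form the closure of $L$. Applied to projective coordinates, it gives $\hA(\C_p)^{G_L}=\hA(L)$ for finite $L/K$.

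\begin{prop}\label{t:inj}
The maps $\alpha$ and $\theta^*$ are injective.
\end{prop}

\begin{proof}
By (\ref{eq:snake}), the $K$-vector space $(\Ker\theta^*)^{G_K}$ is isomorphic to a subgroup of $\hA(K)=\varprojlim\hAh(\eo_K/p^n\eo_K)$. A profinite group has no nonzero divisible subgroup, so $(\Ker\theta^*)^{G_K}=0$.

On the other hand, identify $V$ with $\C_p^g$ by a $K$-basis of $H^1(A,\Oh)$. The subspace $\Ker\theta^*$ is stable under $G_K$. Its basis in reduced row echelon form is unique, and therefore consists of $G_K$-invariant vectors. Hence $\Ker\theta^*=0$, and $\Ker\alpha=0$ by (\ref{eq:snake}).
\end{proof}

Let $\kappa:G_{\Q_p}\to\Z_p^*$ be the cyclotomic character. The following lemma is a special case of \cite{Ta}, Theorem 2. We include the well-known proof by Tate's normalized trace.

\begin{lemma}\label{t:twist}
If $x\in\C_p$ satisfies $\sigma x=\kappa(\sigma)x$ for all $\sigma$ in an open subgroup of $G_{\Q_p}$, then $x=0$.
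\end{lemma}

\begin{proof}
Suppose $x\ne0$, and extend $\log$ to $\C_p^*$ by $\log p=0$. For the affine action $\sigma*y=\sigma y-\log\kappa(\sigma)$ of $G_{\Q_p}$ on $\C_p$, the orbit of $\log x$ is finite. Its mean $z$ is a fixed point, that is,
\[
\sigma z-z=\log\kappa(\sigma)\qquad\text{for all }\sigma\in G_{\Q_p}\;.
\]
By the Ax--Sen--Tate theorem, $z$ lies in the closure of $L=\Q_p(\mu_{p^\infty})$. Let $\tr:L\to\Q_p$ be the linear map which sends an element to the mean of its conjugates. On $\mu_{p^\infty}$ it takes only the values $1$, $-1/(p-1)$ and $0$. Hence it maps $\eo_L=\Z_p[\mu_{p^\infty}]$ into $\Z_p$, and extends continuously to a Galois invariant map on the closure of $L$. We get $\log\kappa(\sigma)=\tr(\sigma z-z)=0$ for all $\sigma$, which is absurd since $\kappa$ is surjective.
\end{proof}

An element of a $G_K$-module is called {\em smooth} if its stabilizer is open.

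\begin{prop}\label{t:inv}
Every smooth element of $W$ lies in $\theta^*V$.
\end{prop}

\begin{proof}
A polarization of $A$ over $K$ gives a nondegenerate equivariant Weil pairing on $T_pA\otimes\Q_p$ with values in $\Q_p(1)$. Dually, we obtain a nondegenerate alternating $\C_p$-bilinear form on $W$ with
\[
\sigma\langle w,w'\rangle=\kappa(\sigma)\langle\sigma w,\sigma w'\rangle\qquad\text{for }\sigma\in G_K\;.
\]
By Lemma \ref{t:twist}, any two smooth elements are orthogonal. The subspace $\theta^*V$ is spanned by the invariant elements $\theta^*(v)$ with $v\in H^1(A,\Oh)$. So $(\theta^*V)^\perp$ contains all smooth elements, and in particular it contains $\theta^*V$. But $\dim W=2g$, and $\dim\theta^*V=g$ by Proposition \ref{t:inj}. Hence $(\theta^*V)^\perp=\theta^*V$.
\end{proof}

Following \cite{DW}, let $Ch(T)$ be the closure of the group of smooth characters in $\Hom_c(T,\C_p^*)$.

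\begin{theorem}\label{t:image}
We have $Ch(T)=\log_*^{-1}(\theta^*V)$, and $\alpha:\hA(\C_p)\to Ch(T)$ is an isomorphism of topological groups. For every finite extension $L/K$ it maps $\hA(L)$ onto the group of $G_L$-invariant characters.
\end{theorem}

\begin{proof}
Put $I=\log_*^{-1}(\theta^*V)$. This group is closed, because linear subspaces of $W$ are closed. By (\ref{eq:snake}) and Proposition \ref{t:inj}, $\alpha$ is a continuous bijection onto $I$. Both $\log_*:I\to\theta^*V$ and $\log_*\circ\,\alpha=\theta^*\circ\log:\hA(\C_p)\to\theta^*V$ are local homeomorphisms. Hence $\alpha:\hA(\C_p)\to I$ is a homeomorphism.

By Proposition \ref{t:inv}, every smooth character lies in $I$. As $\alpha$ is injective and equivariant, $\alpha(b)$ is $G_L$-invariant if and only if $b\in\hA(L)$. This proves the last assertion and shows that the smooth characters form the group $\alpha(\hA(\oQ_p))$.

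It remains to see that $\hA(\oQ_p)$ is dense in $\hA(\C_p)$. Any point of $\hAh(\eo_n)$ is defined over some $\eo_L/p^n\eo_L$ with $L/K$ finite, and lifts to $\hAh(\eo_L)$ by Hensel's lemma. So every coset of $U_n$ meets $\hA(\oQ_p)$.
\end{proof}

\section{Characters of line bundles on smooth proper varieties}

Let $X_K$ be a smooth, proper, geometrically irreducible variety over $K$. Put $X=X_K\otimes_K\oQ_p$ and $\pi=\pi_1^{\mathrm{ab}}(X)$. Suppose that $H^1_{\et}(X,\Q_l)$ is unramified for some prime $l\ne p$. We write $\Pic^0\subset\Pic^\tau$ for the subgroup schemes of $\Pic_{X_K/K}$ on which the N\'eron--Severi class is zero, respectively torsion. Then $\Pic^0=\hA$, where $A$ is the Albanese variety of $X_K$. The group $NS(X)$ is finitely generated, and $\Pic^\tau(\C_p)/\Pic^0(\C_p)=NS(X)_{\tors}$. Since $\Pic^0(\C_p)$ is divisible, we have
\begin{equation}\label{eq:sum}
\Pic^\tau(\C_p)=\Pic^0(\C_p)+\Pic^\tau(\C_p)_{\tors}\;.
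\end{equation}
The kernel of $N$ on $\Pic^\tau$ is finite over $K$, so all torsion points are defined over $\oQ_p$. Kummer theory thus gives a functorial, $G_K$-equivariant isomorphism
\[
i_X:\Hom_c(\pi,\mu)=\varinjlim_N H^1_{\et}(X,\mu_N)\stackrel{\sim}{\longrightarrow}\Pic^\tau(\C_p)_{\tors}\;.
\]
It also gives $T_l\hA=H^1_{\et}(X,\Z_l(1))$. This module is unramified, so $\hA$ has good reduction by the N\'eron--Ogg--Shafarevich criterion (\cite{ST}, Theorem 1). The same then holds for $A$, and the preceding sections apply.

Let $q:\pi\to T$ be induced by an Albanese morphism $X\to A_{\oQ_p}$. Under $i_A$ and $i_X$, the map $q^*:\Hom_c(T,\mu)\to\Hom_c(\pi,\mu)$ becomes the inclusion $\Pic^0(\C_p)_{\tors}\subset\Pic^\tau(\C_p)_{\tors}$. Its cokernel is $NS(X)_{\tors}$ by (\ref{eq:sum}). By Pontryagin duality, $q$ is equivariant and surjective, and its kernel $D$ is finite with $\Hom(D,\mu)=NS(X)_{\tors}$. As $T$ is free over $\hat{\Z}$, we have $\pi\simeq T\times D$ as topological groups. Hence there is an exact sequence
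\[
0\longrightarrow\Hom_c(T,\C_p^*)\longrightarrow\Hom_c(\pi,\C_p^*)\longrightarrow NS(X)_{\tors}\longrightarrow0\;,
\]
in which the first group is open in the second. Thus $\Hom_c(\pi,\C_p^*)$ is a complete Lie group with Lie algebra $\Hom_c(\pi,\C_p)=W$. We write $Ch(\pi)$ for the closure of its smooth elements.

The Albanese morphism identifies $V$ with $H^1(X_K,\Oh)\otimes_K\C_p$ and $W$ with $H^1_{\et}(X,\Q_p)\otimes\C_p$. In this way $\theta^*$ becomes the Hodge--Tate map of $X$. We can now prove Theorem 20 of \cite{DW}.

\begin{theorem}\label{t:main}
There is a unique homomorphism
\[
\alpha^\tau:\Pic^\tau(\C_p)\longrightarrow\Hom_c(\pi,\C_p^*)
\]
which equals $\alpha$ on $\Pic^0(\C_p)$ and $i_X^{-1}$ on the torsion subgroup. It is $G_K$-equivariant, injective and analytic with $\Lie\alpha^\tau=\theta^*$. It induces the identity on $NS(X)_{\tors}$ and fits into a commutative diagram with exact rows
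\[
\begin{CD}
0 @>>> \Pic^\tau(\C_p)_{\tors} @>>> \Pic^\tau(\C_p) @>{\log}>> V @>>> 0\\
@. @V{i_X^{-1}}V{\wr}V @V{\alpha^\tau}VV @VV{\theta^*}V @.\\
0 @>>> \Hom_c(\pi,\mu) @>>> \Hom_c(\pi,\C_p^*) @>{\log_*}>> W @>>> 0\;.
\end{CD}
\]
Moreover, $\alpha^\tau:\Pic^\tau(\C_p)\to Ch(\pi)$ is an isomorphism of complete topological groups.
\end{theorem}

\begin{proof}
By Proposition \ref{t:tors}, the maps $\alpha$ and $i_X^{-1}$ agree on the intersection of the two summands in (\ref{eq:sum}). This gives existence and uniqueness. The logarithms extend uniquely from the subgroups $\Pic^0(\C_p)$ and $\Hom_c(T,\C_p^*)$ of finite index, and the rows remain exact. Equivariance, the assertion on $NS(X)_{\tors}$ and the commutativity of the diagram hold on each summand of (\ref{eq:sum}), hence everywhere.

These two subgroups are open, and $\alpha^\tau$ is bijective on the finite quotients by them. Applying Theorems \ref{t:log} and \ref{t:image} on each coset, we see that $\alpha^\tau$ is analytic with derivative $\theta^*$, and that it is a homeomorphism onto a closed, hence complete, subgroup.

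The characters of finite order are smooth and lie in the image. Any smooth character of $\pi\simeq T\times D$ is the product of one of these with a character of $T$. The latter is then smooth too, and lies in the image by Theorem \ref{t:image}. So the image contains $Ch(\pi)$. Conversely, $\Pic^\tau(\oQ_p)$ is dense in $\Pic^\tau(\C_p)$ by (\ref{eq:sum}) and the density of $\hA(\oQ_p)$ in $\hA(\C_p)$. By equivariance it is mapped to smooth characters. Hence the image equals $Ch(\pi)$.
\end{proof}

\end{document}
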